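\documentclass[onecolumn,prx,amsmath,amssymb]{revtex4-1}
\usepackage{mathrsfs}

\newtheorem{result}{Result}
\newcommand{\ep}{\varepsilon}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rr}{\mathrm{r}}
\newcommand{\rc}{\mathrm{c}}
\newcommand{\Tc}{T_\mathrm{c}}
\newcommand{\bT}{\tilde T}
\newcommand{\bmu}{\tilde\mu}
\newcommand{\Sw}{S_\mathrm{w}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ds}{\Delta\hat s}
\newcommand{\intm}{\int_0^1 dm\,}

\begin{document}

\title{Exact extension of the maximum entropy principle to phase coexistence
in heat conduction at a finite temperature difference}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Global thermodynamics extends the maximum entropy principle to liquid--gas
coexistence in heat conduction, but so far only to first order in the
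temperature difference. We construct the extension exactly, for any ratio of
the wall temperatures, any temperature dependence of the conductivities, and
any strength of gravity. If the nonequilibrium variable is set by the walls and
the conductivities, the fundamental relation uniquely fixes both the entropy and
the condition for the interface, with no regularization at zero current. The
entropy is the local entropy weighted by the local temperature, and the
nonequilibrium variable is the reduced temperature profile. We prove that, for a
generic fluid, no single control parameter can take its place beyond first
order. The interface condition is obtained in closed form without gravity. It
contains the known first-order law, and it predicts that the shift of the
interface temperature changes sign near both ends of the coexistence range.
\end{abstract}

\maketitle

\section{Introduction}

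Entropy does two jobs in equilibrium thermodynamics \cite{Callen}. Its
derivatives give the temperature, the volume and the chemical potential, and its
maximum tells how an isolated system divides itself into phases. We ask here
whether one function can still do both jobs when the two ends of the system are
held at substantially different temperatures.

Statistical mechanics offers one route to this question. The stationary
distribution has a general representation near equilibrium
\cite{Zubarev,McLennan}, an extended Clausius relation holds to second order in
the current \cite{KNST}, and large deviation functions are available for
diffusive systems \cite{MFT}. Phenomenology offers another route, in which the
equilibrium variables are supplemented by nonequilibrium ones
\cite{Oono,SasaTasaki}. Along this route, Ho{\l}yst and co-workers found an exact
heat potential for the ideal gas in a heat flow, and showed that the net heat of
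a van der Waals gas has no integrating factor \cite{Holyst1,Holyst2}.

For phase coexistence, the most developed theory is the global thermodynamics of
Nakagawa and Sasa \cite{NS17,NS19}, which describes the system by the particle
average of the temperature. In Ref.~\cite{NS22} they derived an extension of the
maximum entropy principle by requiring that it be compatible with a fundamental
relation. The predicted interface temperature differs from the transition
temperature. The prediction agrees with simulations of Hamiltonian Potts models
\cite{KNS,EK}, and an analogous shift has been obtained in a discrete diffusive
model \cite{SN25}. The theory has since been extended to weak gravity
\cite{NS25,NS26}, and its rule for the arrangement of the phases has been tested
by molecular dynamics \cite{UN}.

Two problems remain. First, to our knowledge, every treatment of coexistence in
this framework stops at first order in the temperature difference. The relation
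obtained beyond that order in Sec.~10.3 of Ref.~\cite{NS19} concerns a single
phase. Second, the uniqueness proof of Ref.~\cite{NS22} depends on a particular
smoothing of the discontinuity at zero heat current.

We solve both problems. The main idea is to label positions by the number of
particles, and to use as the nonequilibrium variable the shape that Fourier's law
gives to the temperature profile, for every possible position of the interface.
We then obtain an exact fundamental relation and an exact maximum principle, and
we show that they are unique. We also show that this enlargement of the
nonequilibrium variable cannot be avoided. A single control parameter meets an
explicit obstruction at second order.

Two ingredients come from earlier work. The idea of deducing the steady state
from the fundamental relation is due to Nakagawa and Sasa (Sec.~9.2 of
Ref.~\cite{NS19}, and Ref.~\cite{NS22}). Weighting the local entropy by a steady
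temperature field is the idea behind the ballistic free energy of continuum
mechanics \cite{Ericksen,BMP,CF}. In our setting that functional accounts for the
maximization at a fixed interface. Our contribution concerns the selection of the
interface, the fundamental relation, and their uniqueness.

We proceed as follows. Section~\ref{s:review} recalls the first-order theory.
Sections~\ref{s:setup} and \ref{s:problem} give the setup and the conditions that
an extension must meet. Section~\ref{s:results} states the results.
Section~\ref{s:equiv} treats other ensembles, and Sec.~\ref{s:steady} gives the
properties of the steady states. Section~\ref{s:remarks} discusses the scope of
the theory. The proofs are in the appendices.

\section{Brief review of the linear response theory}
\label{s:review}

Consider $N$ particles with enthalpy $H$ at pressure $p$, between walls at
temperatures $T_1$ and $T_2$. Put $\Xi=T_2-T_1$. The superscripts $\ell$ and
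$\rr$ denote the phases next to the first and the second wall, and
$c=N^\ell/N$. The global temperature $\bT$ and the global chemical potential
$\bmu$ are the averages of the local values over the particles.

Reference~\cite{NS22} imposes three conditions. The variational function has the
form
\begin{equation}
\mathscr S_1=S(\cH^\ell,p,\cN^\ell)+S(\cH^\rr,p,\cN^\rr)+\varphi\psi ,
\label{e:S1}
\end{equation}
where the first two terms are equilibrium entropies, $\varphi=O(\Xi)$ is a
scalar, and $\psi$ is independent of $\varphi$. Its maximum over the trial values
$(\cH^\ell,\cN^\ell)$ is the entropy $S$. This entropy obeys
\begin{equation}
dS=\frac{dH-Vdp-\bmu\,dN}{\bT}+\Psi\,d\varphi .
\label{e:FR1}
\end{equation}
The solution found there is
\begin{equation}
\varphi=\frac{\Xi}{\Tc(p)},\qquad
\psi=\frac{\cH^\rr\cN^\ell-\cH^\ell\cN^\rr}{2N\Tc(p)},
\label{e:psi1}
\end{equation}
where $\Tc$ is the transition temperature. The steady state satisfies
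\begin{equation}
\bT+\left(c-\tfrac12\right)\Xi=\Tc(p)
\label{e:first}
\end{equation}
to first order. Under weak gravity, the same equation holds with $p$ replaced by
the pressure at the interface \cite{NS25,NS26}.

The derivation of \eqref{e:psi1} uses one more assumption. When the current
reverses, the phases exchange places, so $c$ and the enthalpy difference between
the two sides both jump. The jumps are replaced by hyperbolic tangents of two
different widths, and consistency is then imposed in the limit of zero widths. We
shall see that the three conditions alone leave a whole function undetermined.

\section{Setup}
\label{s:setup}

An \emph{equation of state} is a pair of smooth chemical potentials
$\mu^i(T,p)$, $i=\rL,\rG$, for the liquid and the gas, including their metastable
branches. Here $T>0$, and $p$ lies in a compact interval. The quantities per
particle are
\begin{equation}
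\hat s^i=-\partial_T\mu^i,\quad \hat v^i=\partial_p\mu^i,\quad
\hat h^i=\mu^i+T\hat s^i,\quad \hat c_p^i=T\partial_T\hat s^i>0 .
\end{equation}
Outside the physically relevant range, we continue each branch so that
$\hat h^i(\cdot,p)$ takes all real values. This continuation matters only when
distant trial states are compared. Whenever we expand about equilibrium, we assume
that $\mu^\rL=\mu^\rG$ at a temperature $\Tc(p)$, where
$\Ds=\hat s^\rG-\hat s^\rL$ and $\Delta\hat v=\hat v^\rG-\hat v^\rL$ are
positive. The latent heat is $\hat q=\Tc\Ds$.

The fluid fills a slab of cross section $A$ and is at rest. We label a layer by
the fraction $m\in[0,1]$ of the particles lying between it and the first wall.
Phase $\ell$ occupies $m<c$ and phase $\rr$ occupies $m>c$. The
\emph{arrangement} $(\ell,\rr)$ is $(\rL,\rG)$ or $(\rG,\rL)$. If there is
gravity, the first wall is the bottom and the second is a piston. The pressure is
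then
\begin{equation}
p(m)=p+\gamma(1-m),\qquad \gamma=\frac{NMg}{A},
\end{equation}
where $M$ is the particle mass. The setting of Ref.~\cite{NS22} is $\gamma=0$,
for which it does not matter which wall is movable.

Let $\kappa$ be the heat conductivity, $\rho$ the number density, and $J$ the
heat current per unit area. Fourier's law reads
\begin{equation}
k^i(T,m)\,\partial_mT=j,\qquad T(0)=T_1,\quad T(1)=T_2 ,
\label{e:Fourier}
\end{equation}
where $k=\kappa\rho$ and $j=-JN/A$. The functions $k^i$ are smooth and positive.
They depend on $m$ through the local pressure, and so are independent of $m$ when
$\gamma=0$. The temperature is continuous at the interface. We write
$\theta=T(c)$, $p_\theta=p(c)$, and $\ep=\ln(T_2/T_1)$. Neither $\ep$ nor
$\gamma$ is assumed small.

We call $\cD=(T_1,T_2,k^\rL,k^\rG)$ the \emph{control data}. For each arrangement
and each $c$, the problem \eqref{e:Fourier} has exactly one solution
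(Appendix~\ref{a:prelim}). Together with $(p,\gamma,N)$, this solution defines a
\emph{conduction state}. Fourier's law does not determine $c$. A conduction state
in which $c$ has its physical value is called a \emph{steady state}.

The global quantities of a conduction state are
\begin{align}
&\bT=\intm T,\qquad \bmu=\intm\mu,\qquad G=N\bmu,\nonumber\\
&H=N\intm\hat h,\qquad V=N\intm\hat v,\qquad Y=N\intm(1-m)\hat v .
\end{align}
The integrands are evaluated at $(T(m),p(m))$ in the local phase. Since
$\gamma Y$ is the potential energy measured from the bottom, $H$ is the sum of the
internal energy, the potential energy and $pV$. It is conserved when equal heat
currents enter and leave the system at fixed $p$ and $\gamma$.

Finally, we define the \emph{reduced profile}
\begin{equation}
f(m;c)=\frac{T(m)}{\bT},\qquad \intm f=1 .
\end{equation}
Regarded as a function of both $m$ and $c$, it is determined by $\cD$ alone. It
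does not change under the rescaling
\begin{equation}
(T_1,T_2)\to(aT_1,aT_2),\qquad k^i(T,m)\to k^i(T/a,m),
\label{e:scale}
\end{equation}
or when both conductivities are multiplied by the same constant.

\section{Problem}
\label{s:problem}

We fix an equation of state and look for a theory that covers all
conductivities. Thus $\cD$, $p$ and $\gamma$ may be varied independently. This
expresses the fact that a steady state depends on the conductivities only through
their values at the pressures actually present. We seek a set of steady states
with $0<c<1$, and an entropy $S$ on this set, with three properties.

\emph{(i) Extensivity.} A steady state remains steady when $N$ is changed at
fixed $(c,\cD,p,\gamma)$, and $S$ is proportional to $N$ under this change.

\emph{(ii) Mobility of the interface.} Through each steady state there passes a
smooth curve of steady states along which $(\cD,\gamma,N)$ is fixed and $dc\ne0$.
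The pressure may change along the curve. In equilibrium this curve is the flat
part of an isotherm.

\emph{(iii) Fundamental relation.} There is a nonequilibrium variable
$\phi=\phi(\cD)$ such that, along every smooth family of steady states,
\begin{equation}
dS=\frac{dH-Vdp-Yd\gamma-\bmu\,dN}{\bT}+\langle\Psi,d\phi\rangle .
\label{e:FR}
\end{equation}
The variable $\phi$ may have any number of components. The last term is linear in
$d\phi$, with a coefficient $\Psi$ to be determined.

The physical content of (iii) is that $\phi$ is set by the apparatus and does not
depend on where the interface happens to lie. To first order, the variable in
\eqref{e:psi1} equals $\ep$ and has this property. We also seek a variational
function whose maximum at fixed $(H,p,\gamma,N,\phi)$ gives both the steady state
and $S$.

\section{Results}
\label{s:results}

For any conduction state we define
\begin{align}
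\Sw&=N\intm f\hat s=\frac{H-G}{\bT},
\label{e:Sw}\\
\cA&=\intm\hat s\,\partial_cf
-\frac{\mu^\ell(\theta,p_\theta)-\mu^\rr(\theta,p_\theta)}{\bT},
\label{e:A}
\end{align}
where $\partial_c$ is taken at fixed $m$ and $\cD$.

\begin{result}[Uniqueness and existence]\label{r:unique}
If (i)--(iii) hold, with any choice of $\phi(\cD)$, then every steady state
satisfies
\begin{equation}
S=\Sw,\qquad \cA=0 .
\label{e:main}
\end{equation}
Conversely, \eqref{e:FR} holds exactly along every smooth family of conduction
states with $\cA=0$, if we take $S=\Sw$ and
\begin{equation}
\phi(m;c)=f(m;c)-1,\qquad
\langle\Psi,d\phi\rangle=N\intm\hat s(m)\,\delta\phi(m;c).
\label{e:phi}
\end{equation}
Here $\delta\phi$ is the change caused by $\cD$ at fixed $m$ and $c$. The states
with $\cA=0$ and $\partial_p\cA\ne0$ satisfy all of (i)--(iii).
\end{result}

The point $\ep=0$ is not special in this statement, and nothing is smoothed
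there. From now on, $\phi$ denotes the variable \eqref{e:phi}.

We next turn to the maximum principle. A trial state consists of $c\in[0,1]$ and
a bounded profile $\eta(m)$ of the enthalpy per particle, with $N\intm\eta=H$.
Let $\hat s(\eta,p)$ be the equilibrium entropy per particle of the local phase,
as a function of its enthalpy. The variational function is
\begin{equation}
\mathscr S[c,\eta]=N\intm\bigl[1+\phi(m;c)\bigr]\,\hat s\bigl(\eta(m),p(m)\bigr).
\label{e:Svar}
\end{equation}
Like \eqref{e:S1}, it is the additive entropy plus a term linear in the
nonequilibrium variable. At finite $\ep$ this structure is exact.

\begin{result}[Maximum entropy principle]\label{r:max}
Fix the arrangement and $(H,p,\gamma,N,\phi)$.

(a) For each $c$, $\mathscr S$ has a unique maximizer $\eta$. It is a conduction
state with reduced profile $f(\cdot\,;c)$, and the maximum $\sigma(c)$ is the
value of $\Sw$ in this state.

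(b) The function $\sigma$ is smooth on $[0,1]$, and $\sigma'(c)=N\cA$. Hence
$\mathscr S$ attains its maximum, and every maximizer with $0<c<1$ satisfies
\eqref{e:main}.

(c) Take a given fluid, with $H/N$ strictly between the enthalpies of the
saturated liquid and gas. If $|\ep|$ and $|\gamma|$ are below a positive
threshold, there is exactly one pair $(c,T_1)$ near its equilibrium value that has
enthalpy $H$ and satisfies $\cA=0$. This state depends smoothly on
$(\ep,\gamma)$, has $\partial_p\cA\neq0$, and is the only maximizer of
$\mathscr S$ for its own $\phi$.
\end{result}

As in equilibrium, $\sigma(c)$ is the entropy of a state whose interface is
pinned at $c$. There is no freedom in this function. Any extensive entropy of
pinned states that obeys \eqref{e:FR} equals $\Sw$, by the argument used for
Result~\ref{r:unique}.

The variable $\phi$ is a function, whereas $\varphi$ in \eqref{e:S1} is a number.
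The remaining results show that this is necessary.

\begin{result}[Minimality of $\phi$]\label{r:min}
Let $T_1\ne T_2$, and let $\delta\cD$ be a variation of the control data. Suppose
that $\Sw$ obeys \eqref{e:FR} without its last term under this variation, at every
solution of $\cA=0$ and for every equation of state. Then $\delta\phi(m;c)=0$ for
all $m$ and $c$.
\end{result}

Thus a nonequilibrium variable that works for all equations of state cannot stay
fixed while $\phi$ changes. One might still hope that each particular fluid has a
scalar variable of its own. To examine this, take one fluid with conductivities
$k^i(T,p)$, with $\gamma=0$, $\ep\ge0$ and $(\ell,\rr)=(\rL,\rG)$. On the
coexistence line, define
\begin{equation}
R(p)=\frac{k^\rL}{k^\rG},\qquad
\nu^i(p)=\frac{\partial\ln k^i}{\partial\ln T},\qquad
w=\frac{c}{c+(1-c)R}.
\label{e:w}
\end{equation}
To leading order, $w$ is the fraction of $\Xi$ that falls across the liquid.

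Consider a family of steady states given by a smooth function $T_1(c,\ep,p)$ for
$0<c<1$, with $T_1=\Tc(p)$ at $\ep=0$. Consider also a smooth scalar
\begin{equation}
\varphi(c,\ep,p)=\frac{\ep}{\lambda(c,p)}+O(\ep^2),\qquad \lambda>0 .
\end{equation}
We say that \eqref{e:FR1} \emph{holds to order $n$} if some smooth extensive $S$
satisfies it up to $O(\ep^{n+1})$ under changes of $(c,p,N)$ at fixed $\varphi$.

\begin{result}[Scalar variables]\label{r:scalar}
(a) Equation \eqref{e:FR1} holds to order one if and only if $\lambda$ is
independent of $p$ and
\begin{equation}
\theta-\Tc=\frac{\Xi}{2}\left[w-c+c(1-c)\frac{\lambda'(c)}{\lambda(c)}\right]
+O(\ep^2).
\label{e:family}
\end{equation}
Each of these solutions meets all three conditions of Sec.~\ref{s:review} to
first order, with $\psi$ in \eqref{e:psi1} replaced by
$\lambda(\cN^\ell/N)\,\psi$.

(b) Suppose also that $\varphi$ is a smooth function of $(T_1,T_2,p)$ near
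$T_1=T_2=\Tc(p)$ and vanishes for $T_1=T_2$. Then $\lambda$ is constant, and
\eqref{e:first} follows.

(c) For such a $\varphi$, Eq.~\eqref{e:FR1} can hold to order two only if
\begin{equation}
\frac{dR}{dp}\left[2\Ds\,(\nu^\rL-\nu^\rG)
+(R-1)\left(\hat c_p^\rL-\frac{\hat c_p^\rG}{R}\right)\right]=0 .
\label{e:obstruction}
\end{equation}
\end{result}

Part (a) shows that the smoothing in Ref.~\cite{NS22} is a real additional
hypothesis. For example, $\lambda=1/[c+(1-c)R(p_0)]$ gives $\theta=\Tc$ on the
isobar $p_0$. Part (b) replaces the smoothing by the requirement that $\varphi$
be a regular control parameter, and it involves only one fluid.

Part (c) shows that a theory with one such parameter generically ends at first
order. Well below the critical point, ordinary fluids have a large $R$ that
varies with $p$, so \eqref{e:obstruction} fails. There are exceptions. If
$k^i=a^ik_0(p)T^\nu$ with constants $a^i$ and $\nu$, then $f$ depends on $\cD$
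only through $\ep$. Result~\ref{r:unique} then gives \eqref{e:FR1} exactly, with
$\varphi=\ep$ and $\Psi=N\intm\hat s\,\partial_\ep f$.

\section{Thermodynamic equivalence of steady states}
\label{s:equiv}

The relation $G=H-\bT S$ is exact by \eqref{e:Sw}. The Legendre transformation of
\eqref{e:FR} is therefore exact as well:
\begin{equation}
dG=-S\,d\bT+Vdp+Yd\gamma+\bmu\,dN-\bT\langle\Psi,d\phi\rangle .
\end{equation}
At fixed $(\bT,p,\gamma,N,\phi)$, the natural variational function is the total
Gibbs free energy
\begin{equation}
\mathcal G(c)=N\intm\mu\bigl(\bT f(m;c),p(m)\bigr).
\end{equation}
Differentiation gives $\mathcal G'(c)=-N\bT\cA$. Thus $\mathcal G$ and
$\mathscr S$ have the same stationary states at any $\ep$. For $\gamma=0$, the
Helmholtz free energy $G-pV$ obeys the corresponding relation with $-p\,dV$ in
place of $Vdp$.

We can also recover \eqref{e:S1}. Set $\gamma=0$ and maximize \eqref{e:Svar} at
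fixed $(\cH^\ell,\cN^\ell)$. For $\ep=0$ the maximizer is uniform in each phase.
The mean values of $\phi$ in the two phases are $-(1-c)\ep/2$ and $c\ep/2$ to
first order, by \eqref{e:Fc} and \eqref{e:chi} below. The maximum is therefore
\begin{equation}
S^\ell+S^\rr+\ep\,\frac{\cN^\ell S^\rr-\cN^\rr S^\ell}{2N}+O(\ep^2),
\end{equation}
where $S^i=S(\cH^i,p,\cN^i)$. Let $\mu_\rc$ be the chemical potential at
coexistence. Then $S^i=(\cH^i-\mu_\rc\cN^i)/\Tc$, up to terms quadratic in the
distance from saturation. Substituting this into the third term gives
\eqref{e:psi1}. The omitted terms do not affect the steady state at first order.

\section{Steady states}
\label{s:steady}

The formulas of this section are derived in Appendix~\ref{a:steady}.

\subsection{Exact condition at the interface}

Let $\gamma=0$ and $T_1\neq T_2$, and put $s=S/N$ and $h=H/N$. The condition
$\cA=0$ becomes
\begin{equation}
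\mu^\rr(\theta,p)-\mu^\ell(\theta,p)=\Lambda B ,
\label{e:law}
\end{equation}
where
\begin{align}
\Lambda&=\partial_c\ln|j|
=\frac{k^\ell(\theta)-k^\rr(\theta)}{(1-c)k^\ell(\theta)+c\,k^\rr(\theta)},
\label{e:Lambda}\\
B&=\int_{T_1}^{\theta}dT\,(s-\hat s^\ell)\,m(T)
+\int_{\theta}^{T_2}dT\,(\hat s^\rr-s)\,[1-m(T)] .
\label{e:B}
\end{align}
Here $m(T)=j^{-1}\int_{T_1}^Tk\,dT'$, and $j$ is fixed by $m(T_2)=1$. For given
wall temperatures, \eqref{e:law} is thus one equation for $\theta$, and it
involves only quadratures of material properties. The jump of the chemical
potential is proportional to the sensitivity of the heat current to the position
of the interface. It vanishes at any $\ep$ if $\kappa\rho$ is continuous there.

An equivalent form of \eqref{e:law} is
\begin{equation}
k^\ell(\theta)\bigl[\mu^\ell(\theta,p)+s\theta-h\bigr]
=k^\rr(\theta)\bigl[\mu^\rr(\theta,p)+s\theta-h\bigr].
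\label{e:law2}
\end{equation}
This balance replaces the equality of the two chemical potentials.

\subsection{Temperature of the interface to second order}

Take $(\ell,\rr)=(\rL,\rG)$ and $\Xi>0$. For $0\le c\le1$, Eq.~\eqref{e:law}
gives
\begin{equation}
\Tc-\theta=\frac{c-w}{2}\,\Xi+\frac{Q}{24\Tc}\,\Xi^2+O(\ep^3),
\label{e:second}
\end{equation}
with
\begin{align}
Q={}&2(c-w)\bigl[3(c+w-1)+\nu^\rG(1-w)(1+2w)-\nu^\rL w(3-2w)\bigr]\nonumber\\
&+\frac{1}{\Ds}\left[\frac{2(R-1)\,C}{c+(1-c)R}
-3(\hat c_p^\rG-\hat c_p^\rL)(c-w)^2\right],
\label{e:Q}\\
C={}&\hat c_p^\rL\,cw(3-3c-w)+\hat c_p^\rG(1-c)(1-w)(3c+w-1).
\label{e:C}
\end{align}
All material properties are taken at $(\Tc,p)$. The first term of
\eqref{e:second} is the result of Refs.~\cite{NS19,NS22}. For $R>1$ it is
positive, so the gas next to the interface is supercooled.

That term vanishes at both ends of the coexistence range, and the second term
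then decides the sign:
\begin{equation}
\theta-\Tc=
\begin{cases}
(R-1)\,\hat c_p^\rL\,\Xi^2/(12\hat q)+O(\ep^3), & c=1,\\[2pt]
(1-1/R)\,\hat c_p^\rG\,\Xi^2/(12\hat q)+O(\ep^3), & c=0 .
\end{cases}
\label{e:ends}
\end{equation}
For $R>1$, the liquid at the interface is therefore \emph{superheated} near both
ends. The sign changes where $B=0$, which happens at
\begin{equation}
c=\frac{\hat c_p^\rG\,\Xi}{6\hat q}+O(\ep^2)
\qquad\text{and}\qquad
1-c=\frac{\hat c_p^\rL\,\Xi}{6\hat q}+O(\ep^2).
\label{e:reversal}
\end{equation}
To leading order, these two points are independent of the conductivities.

The correction can be important even for small $\ep$. For water at atmospheric
pressure, $R$ is about $4\times10^4$ and $\hat c_p^\rL/\hat q$ is about
$2\times10^{-3}\,\mathrm{K}^{-1}$. The first line of \eqref{e:ends} is then
comparable to $\Xi$ already for $\Xi\approx0.1\,$K. In this range the exact
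condition \eqref{e:law} should be used in place of any truncation.

\subsection{Effect of gravity}

Results~\ref{r:unique} and \ref{r:max} hold for any $\gamma$. To first order in
$(\ep,\gamma)$, the condition $\cA=0$ is \eqref{e:first} with $p$ replaced by
$p_\theta$. To the same order, the maximum entropies of the two arrangements are
\begin{equation}
S=S_{\rm eq}(H,p,N)-\frac{\gamma V}{2\Tc}
\pm\frac{Nc(1-c)\Delta\hat v}{2\Tc}
\left(\gamma+\Xi\,\frac{dp_{\rm s}}{dT}\right),
\label{e:geff}
\end{equation}
where $p_{\rm s}$ is the saturation pressure and the upper sign refers to liquid
below gas. For a column of height $L$, the last factor equals
$(NM/A)\,g_{\rm eff}$, with
\begin{equation}
g_{\rm eff}=g+\frac{V}{NM}\frac{dp_{\rm s}}{dT}\frac{\Xi}{L}.
\end{equation}
This is the effective gravity of Refs.~\cite{NS25,NS26}. Their interface condition
and their rule for the arrangement are thus the first-order limit of
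\eqref{e:Svar}.

\section{Concluding remarks}
\label{s:remarks}

We have extended the maximum entropy principle to liquid--gas coexistence at a
finite temperature difference and under gravity of any strength. The entropy and
the interface condition follow uniquely from (i)--(iii). The single nonequilibrium
variable of the linear theory is replaced by the reduced profile, and
Results~\ref{r:min} and \ref{r:scalar} show why this is needed. A scalar suffices
at first order because the mean temperatures of the two phases then differ by
$\Xi/2$, whatever the conductivities are.

Like Ref.~\cite{NS22}, this work derives the consequences of thermodynamic
postulates. It does not derive those postulates from dynamics. The decisive one is
that $\phi$ is set by the apparatus. If the profile at the actual value of $c$
were admitted as the nonequilibrium variable, the identity \eqref{e:identity0}
below would give a fundamental relation for the local equilibrium rule
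$\mu^\ell=\mu^\rr$. The choice between these alternatives is an empirical matter.
The Potts simulations \cite{KNS,EK} support the shift at first order, but particle
simulations at accessible sizes have not confirmed it \cite{YNS,NS25}. The sign
reversal \eqref{e:reversal} provides a further test with no adjustable parameter.

Our results have two other limits. First, the variational function and the
interface condition are unique at every $\ep$, but we have proved that the
maximizer is unique only below a threshold. At larger $\ep$, several solutions of
$\cA=0$ are not excluded. The function $\mathscr S$ ranks those with the same
$\phi$, and for general conductivities such states are related by the rescaling
\eqref{e:scale} and need not belong to the same fluid. Second, we have assumed a
slab without convection and a sharp interface without thermal resistance. In other
geometries the particle coordinate no longer separates the conduction problem from
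the equation of state, and the exact extension remains open.

\appendix

\section{Preliminaries}
\label{a:prelim}

\subsection{Existence and smoothness of the profile}

A solution of \eqref{e:Fourier} is monotonic in $m$, so it stays between $T_1$ and
$T_2$. We may therefore modify $k^i$ outside a neighborhood of this interval so
that it is bounded above and below by positive constants for all real $T$.
Integrate \eqref{e:Fourier} from $T(0)=T_1$ with $j$ given. Then
$T(1)\to\pm\infty$ as $j\to\pm\infty$. The derivative $u=\partial_jT$ is
continuous and solves
\begin{equation}
\partial_mu=\frac1k-\frac{j\,\partial_Tk}{k^2}\,u,\qquad u(0)=0,
\end{equation}
so $u(1)>0$. Hence exactly one $j$ gives $T(1)=T_2$.

Write $m=ct$ in the first phase and $m=c+(1-c)t$ in the second, with
$0\le t\le1$. In these variables the differential equations depend smoothly on
$c\in[0,1]$. By the implicit function theorem, $j$ and both pieces of the profile
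depend smoothly on $c$ and on any smooth parameter in $\cD$. The same holds for
all the integrals over $m$ used in this paper. This includes $c=0$, $c=1$ and
$\ep=0$.

\subsection{An identity for conduction states}

Consider any smooth family of conduction states with a fixed arrangement. Let
$\bar\delta$ denote the total variation at fixed $m\neq c$. The local Gibbs
relation is
\begin{equation}
\bar\delta\hat h=T\,\bar\delta\hat s+\hat v\,[dp+(1-m)d\gamma].
\end{equation}
Put $h=H/N$ and $s=\Sw/N$. The integrands jump at $m=c$, while $f$ is continuous,
so
\begin{align}
dh&=\intm\bar\delta\hat h+(\hat h^\ell-\hat h^\rr)\,dc,\\
ds&=\intm\bigl(f\,\bar\delta\hat s+\hat s\,\bar\delta f\bigr)
+f(c;c)\,(\hat s^\ell-\hat s^\rr)\,dc .
\end{align}
The jumps are evaluated at $(\theta,p_\theta)$. Using $\bT f=T$ and
$\mu=\hat h-T\hat s$, we obtain
\begin{equation}
\Omega\equiv\bT ds-dh+\frac{Vdp+Yd\gamma}{N}
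=\bT\intm\hat s\,\bar\delta f-(\mu^\ell-\mu^\rr)\,dc .
\label{e:identity0}
\end{equation}
Now $\bar\delta f=\delta\phi+\partial_cf\,dc$ and $\bT s=h-\bmu$. Restoring $N$
gives the exact identity
\begin{equation}
d\Sw=\frac{dH-Vdp-Yd\gamma-\bmu\,dN}{\bT}
+N\intm\hat s\,\delta\phi+N\cA\,dc .
\label{e:identity}
\end{equation}

\subsection{Expansion of the profile}

Let $\bT^\ell$ and $\bT^\rr$ be the particle averages of $T$ in the two phases,
and put $\chi=(\bT^\rr-\bT^\ell)/\bT$. Define $F(m)=\int_0^mf\,dm'$ and
$F_c=F(c)$. Since $\bT=c\bT^\ell+(1-c)\bT^\rr$, we have exactly
\begin{equation}
F_c=c-c(1-c)\chi .
\label{e:Fc}
\end{equation}
To first order in $\ep$ the profile is linear in each phase, so that
$\chi=\ep/2+O(\ep^2)$ for either arrangement.

For the next order, take $\gamma=0$, $(\ell,\rr)=(\rL,\rG)$ and
$T_1=\Tc+O(\ep)$. Equation \eqref{e:Fourier} gives $\theta-T_1=w\Xi+O(\ep^2)$, and
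hence
\begin{equation}
\bT=\theta+\frac{\Xi}{2}(1-c-w)+O(\ep^2)
=\frac{T_1+T_2}{2}+\frac{\Xi}{2}(w-c)+O(\ep^2).
\label{e:bT}
\end{equation}
Within a phase, the particles are distributed over temperature with a density
proportional to $k$. On a temperature interval of length $y$, their mean
temperature exceeds the midpoint by $\nu y^2/(12\Tc)+O(\ep^3)$. Therefore
\begin{equation}
\bT^\rG-\bT^\rL=\frac{\Xi}{2}+\frac{n\,\Xi^2}{12\Tc}+O(\ep^3),\qquad
n=\nu^\rG(1-w)^2-\nu^\rL w^2 .
\label{e:diff}
\end{equation}
Because $2\Xi/(T_1+T_2)=\ep+O(\ep^3)$, it follows that
\begin{equation}
\chi=\frac{\ep}{2}+\ep^2\left(\frac{c-w}{4}+\frac{n}{12}\right)+O(\ep^3).
\label{e:chi}
\end{equation}
Integrating the piecewise linear profile gives $F=m+\ep F_1(m;c,w)+O(\ep^2)$, with
\begin{equation}
\partial_wF_1=
\begin{cases}
-m(c-m)/(2c), & m<c,\\
(m-c)(1-m)/[2(1-c)], & m>c .
\end{cases}
\label{e:F1}
\end{equation}

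\section{Derivation of Results~\ref{r:unique} and \ref{r:min}}

\subsection{Uniqueness and existence}

Assume (i)--(iii), and first change $N$ alone. Then $\cD$ is fixed, so $d\phi=0$.
By (i), $dS=(S/N)dN$ and $dH=(H/N)dN$. Equation \eqref{e:FR} gives
$S=(H-N\bmu)/\bT=\Sw$ in every steady state.

Next, move along the curve provided by (ii). Again $\cD$ is fixed. The last term
of \eqref{e:FR} and the term containing $\delta\phi$ in \eqref{e:identity} both
vanish. Subtracting the two equations leaves $\cA\,dc=0$. Since $dc\neq0$, we
conclude that $\cA=0$.

Conversely, if $\cA=0$, then \eqref{e:identity} is \eqref{e:FR} with
\eqref{e:phi}. Property (i) holds because $\cA$ does not depend on $N$. If
$\partial_p\cA\neq0$, the implicit function theorem solves $\cA=0$ for $p$ as a
function of $c$ at fixed $(\cD,\gamma)$. This gives (ii).

\subsection{Minimality}

By \eqref{e:identity}, the hypothesis of Result~\ref{r:min} states that
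\begin{equation}
\intm\hat s\,\delta\phi=0
\label{e:orth}
\end{equation}
whenever $\cA=0$. Fix any $c\in(0,1)$ and any equation of state. Adding a constant
$u$ to $\mu^\ell$ leaves $\hat s$, $T$ and $f$ unchanged, and shifts $\cA$ by
$-u/\bT$. A suitable $u$ therefore makes $\cA$ vanish. It follows that
\eqref{e:orth} holds for every $c$ and every equation of state.

Let $\zeta(T)$ be smooth with compact support, and replace $\mu^\ell$ by
$\mu^\ell-t\int^T\zeta\,dT'$. For small $t$ this is again an equation of state, and
$\hat s^\ell$ changes by $t\zeta$. Subtracting the two versions of \eqref{e:orth}
gives
\begin{equation}
\int_0^cdm\,\zeta(T(m))\,\delta\phi(m;c)=0 .
\end{equation}
Since $T_1\ne T_2$, the profile is strictly monotonic. Thus $\delta\phi=0$ for
$m<c$. Perturbing $\mu^\rr$ gives the same conclusion for $m>c$.

\section{Derivation of Result~\ref{r:max}}

\emph{Part (a).} Fix $c$. As $\bT$ runs over $(0,\infty)$, the integral
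$\intm\hat h(\bT f,p(m))$ has a positive derivative and takes all real values. It
therefore equals $H/N$ for a unique $\bT$, which is smooth in $c$. The profile
$T=\bT f$ solves \eqref{e:Fourier} for data obtained from $\cD$ by
\eqref{e:scale}, so it is a conduction state with the prescribed $\phi$. Let
$\eta_*$ be its enthalpy profile.

The function $\hat s(\eta,p)$ is strictly concave in $\eta$, with slope $1/T$.
Hence
\begin{equation}
f\,\hat s(\eta,p(m))\le f\,\hat s(\eta_*,p(m))+\frac{\eta-\eta_*}{\bT},
\end{equation}
with equality only for $\eta=\eta_*$. The last term integrates to zero. Thus
$\eta_*$ is the only maximizer, up to sets of measure zero, and the maximum is
$\Sw$.

\emph{Part (b).} As $c$ varies, these maximizers form a smooth family of
conduction states with $(H,p,\gamma,N,\phi)$ fixed. Equation \eqref{e:identity}
gives $\sigma'=N\cA$. The maximum exists because $[0,1]$ is compact.

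\emph{Part (c).} At $\ep=\gamma=0$ we have $f=1$, and the two equations for
$(c,T_1)$ are
\begin{equation}
c\,\hat h^\ell+(1-c)\hat h^\rr=\frac HN,\qquad
\cA=\frac{\mu^\rr-\mu^\ell}{T_1}=0 .
\end{equation}
They have a solution $(c_0,\Tc)$ with $0<c_0<1$. The Jacobian determinant there has
modulus $\hat q^2/\Tc^2$. The implicit function theorem gives a unique nearby
solution, which is smooth in $(\ep,\gamma)$. At equilibrium
$|\partial_p\cA|=\Delta\hat v/\Tc$, so $\partial_p\cA\neq0$ by continuity.

Let $\sigma_0$ be the function $\sigma$ at $\ep=\gamma=0$, and let $T(c)$ be the
temperature of the maximizer in part (a). Put
$\bar c_p=c\,\hat c_p^\ell+(1-c)\hat c_p^\rr$. Then
$dT/dc=(\hat h^\rr-\hat h^\ell)/\bar c_p$. Using
$\partial_T(\mu/T)=-\hat h/T^2$, we find
\begin{equation}
\sigma_0''=-N\,\frac{(\hat h^\rr-\hat h^\ell)^2}{\bar c_p\,T^2}\le0 ,
\end{equation}
and the inequality is strict at $c_0$. Since $\sigma_0'(c_0)=0$, the point $c_0$ is
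the only maximizer of $\sigma_0$.

By Appendix~\ref{a:prelim}, $\sigma\to\sigma_0$ in $C^2[0,1]$ as
$(T_1,\ep,\gamma)\to(\Tc,0,0)$. For small $(\ep,\gamma)$, all maximizers of
$\sigma$ therefore lie in a fixed interval around $c_0$ on which $\sigma''<0$. This
interval contains only one stationary point, namely the solution found above.

\section{Derivation of Result~\ref{r:scalar}}

\subsection{Reduction to a condition on $\Omega$}

Suppose that \eqref{e:FR1} holds to order $n$. Varying $N$ gives
$S=\Sw+O(\ep^{n+1})$. At fixed $\varphi$ we have $d\ep=O(\ep)$, so the derivatives
of the smooth remainder are also $O(\ep^{n+1})$. The relation therefore holds to
order $n$ if and only if $\Omega=O(\ep^{n+1})$ for variations of $c$ and $p$ at
fixed $\varphi$.

Integrate \eqref{e:identity0} by parts. The variation $\bar\delta F$ vanishes at
$m=0$ and $m=1$, and equals $dF_c-(\theta/\bT)dc$ at $m=c$. Within each phase,
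$\partial_m\hat s=\hat c_p\,\partial_m\ln T$. We obtain
\begin{equation}
\Omega=\Delta\hat h(\theta)\,dc-\bT\Ds(\theta)\,dF_c
-\bT\intm\hat c_p\,\bar\delta F\,\partial_m\ln T ,
\label{e:Omega}
\end{equation}
where $\Delta\hat h(\theta)$ and $\Ds(\theta)$ are the differences between gas and
liquid at $(\theta,p)$.

\subsection{First order}

The integral in \eqref{e:Omega} is $O(\ep^2)$. Moreover,
$\Delta\hat h(\theta)=\Tc\Ds(\theta)+O(\ep^2)$, because the two sides have the same
value and the same slope at $\theta=\Tc$. With \eqref{e:Fc}, \eqref{e:chi} and
$d\ep=\ep\,d\ln\lambda+O(\ep^2)$, we find
\begin{equation}
\Omega=\Ds\left\{\left[\Tc-\bT+\frac{\Xi}{2}(1-2c)\right]dc
+\frac{\Xi}{2}c(1-c)\,d\ln\lambda\right\}+O(\ep^2).
\end{equation}
The $dp$ component vanishes to this order if and only if $\partial_p\lambda=0$.
The $dc$ component then vanishes if and only if
\begin{equation}
\bT=\Tc+\frac{\Xi}{2}\left[1-2c+c(1-c)\frac{\lambda'}{\lambda}\right]+O(\ep^2).
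\label{e:bTfamily}
\end{equation}
By \eqref{e:bT}, this is \eqref{e:family}.

Now replace $\psi$ in \eqref{e:S1} by $\lambda(\cN^\ell/N)\psi$, and write
$\beta^i=1/\bT^i$. Stationarity in $\cH^\ell$ gives
$\beta^\ell-\beta^\rr=\varphi\lambda/(2\Tc)$, which says that
$\varphi\lambda=\ep$. To first order, therefore,
\begin{equation}
\beta^\ell=\frac1\bT+\frac{(1-c)\ep}{2\Tc},\qquad
\beta^\rr=\frac1\bT-\frac{c\,\ep}{2\Tc}.
\end{equation}
Stationarity in $\cN^\ell$ gives
\begin{equation}
\beta^\rr\mu^\rr-\beta^\ell\mu^\ell+\frac{\ep h}{2\Tc}
+\ep\,\frac{\lambda'}{\lambda}\,\frac{\hat q\,c(1-c)}{2\Tc}=0 .
\end{equation}
We insert $\beta^i\mu^i=\mu_\rc/\Tc+\hat h^i(\beta^i-1/\Tc)+O(\ep^2)$ and
$h=c\hat h^\ell+(1-c)\hat h^\rr$. The result is \eqref{e:bTfamily}.

This stationary point is a perturbation of the nondegenerate equilibrium maximum,
and so is itself a maximum. Its value is $S^\ell+S^\rr+\ep\psi=\Sw+O(\ep^2)$, and
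the derivative of this value with respect to $\varphi$ is $\lambda\psi$. Thus all
three conditions hold, which proves (a).

Under the hypothesis of (b), $\varphi=\ep\,a(T_1,\ep,p)$ with $a$ smooth. Then
$1/\lambda=a(\Tc(p),0,p)$ is independent of $c$. By (a) it is also independent of
$p$, and \eqref{e:bTfamily} reduces to \eqref{e:first}.

\subsection{Second order}

Normalize $\lambda=1$. Expanding $a$ gives
\begin{equation}
\varphi=\ep\left[1+e(p)\,\ep+b(p)\ln\frac{T_1}{\Tc}+O(\ep^2)\right]
\end{equation}
for some functions $e$ and $b$. The first-order result implies
$\ln(T_1/\Tc)=-\ep(c+w)/2+O(\ep^2)$. Equation \eqref{e:chi} becomes
$\chi=\varphi/2+\varphi^2\chi_2+O(\varphi^3)$, with
\begin{equation}
\chi_2=-\frac e2+\frac{b(c+w)}{4}+\frac{c-w}{4}
+\frac{\nu^\rG(1-w)^2-\nu^\rL w^2}{12}.
\end{equation}

We vary $p$ at fixed $c$ and $\varphi$. The first term of \eqref{e:Omega} drops
out, so the second-order correction to $\theta$ plays no role. We have
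$\partial_p\ep=O(\ep^2)$ and $\partial_pw=-w(1-w)R'/R$, where $R'=dR/dp$. To
leading order, $\partial_m\ln T$ equals $\ep w/c$ in the liquid and
$\ep(1-w)/(1-c)$ in the gas. Using \eqref{e:F1}, we find that the $dp$ component
of $\Omega$ is
\begin{equation}
\Tc\varphi^2\left\{\Ds\,c(1-c)\,\partial_p\chi_2
+\frac{\partial_pw}{12}\bigl[\hat c_p^\rL\,cw-\hat c_p^\rG(1-c)(1-w)\bigr]\right\}
+O(\varphi^3).
\end{equation}
The expression in braces must vanish for all $c\in(0,1)$.

Put $U=1+(R-1)w$. Then $c=Rw/U$ and $1-c=(1-w)/U$. After division by $c(1-c)$, the
condition reads
\begin{equation}
\Ds\,\partial_p\chi_2-\frac{R'}{12R}\,U
\left[\hat c_p^\rL w^2-\frac{\hat c_p^\rG}{R}(1-w)^2\right]=0 .
\label{e:rational}
\end{equation}
At each $p$, the left-hand side is a rational function of $w$ that vanishes on
$(0,1)$. It therefore vanishes identically.

Consider its behavior as $w\to\infty$. The terms containing $e$ or $b$ grow at most
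like $w^2$. The only cubic term in $\partial_p\chi_2$ comes from
$\partial_w\chi_2\,\partial_pw$ and equals $-(R'/R)(\nu^\rL-\nu^\rG)w^3/6$. The
coefficient of $w^3$ in \eqref{e:rational} is thus $-1/(12R)$ times the left-hand
side of \eqref{e:obstruction}. This proves (c).

\section{Derivations of the relations in Sec.~\ref{s:steady}}
\label{a:steady}

\subsection{Derivation of \eqref{e:law} and \eqref{e:law2}}

Since $\bT\partial_cf=\partial_cT-f\,\partial_c\bT$, we have
\begin{equation}
\bT\cA=\mu^\rr-\mu^\ell+\intm(\hat s-s)\,\partial_cT .
\label{e:A2}
\end{equation}
For $\gamma=0$, Eq.~\eqref{e:Fourier} integrates to
$\int_{T_1}^{T}k^\ell dT'=jm$ for $m<c$, and to
$\int_T^{T_2}k^\rr dT'=j(1-m)$ for $m>c$. Differentiation at fixed $m$ gives
\begin{equation}
k^\ell\partial_cT=m\,\partial_cj,\qquad
k^\rr\partial_cT=-(1-m)\,\partial_cj .
\end{equation}
With $dm=k\,dT/j$, the integral in \eqref{e:A2} equals $-B\,\partial_cj/j$.

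Differentiating the same two integrals at $m=c$ gives two expressions for the
displacement of $\theta$:
\begin{equation}
\partial_c\theta=\frac{j+c\,\partial_cj}{k^\ell(\theta)}
=\frac{j-(1-c)\,\partial_cj}{k^\rr(\theta)} .
\end{equation}
Their equality is \eqref{e:Lambda}, and \eqref{e:law} follows.

Next, put $\Gamma=\mu^\rr(\theta,p)-\mu^\ell(\theta,p)$ and use $h=\bmu+s\bT$. Then
\begin{equation}
\mu^\ell(\theta,p)+s\theta-h
=\intm\int_{T(m)}^{\theta}dT'\,(s-\hat s)-(1-c)\Gamma=B-(1-c)\Gamma ,
\end{equation}
where $\hat s$ belongs to the phase present at $m$, and the last step exchanges the
order of integration. Similarly, $\mu^\rr(\theta,p)+s\theta-h=B+c\Gamma$. Thus
\eqref{e:law2} is equivalent to $\Gamma=\Lambda B$.

\subsection{Derivation of \eqref{e:second}--\eqref{e:reversal}}

At $\ep=0$ and $T_1=\Tc$, we have $\partial\cA/\partial T_1=-\Ds/\Tc\ne0$ for all
$c\in[0,1]$. The solution $T_1(c,\ep)$ is therefore smooth, and we may expand.

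Expanding the local entropies about $\theta$ gives
$s=\hat s^\rL(\theta)+(1-c)\Ds(\theta)+s_1+O(\ep^2)$, where
\begin{equation}
s_1=\frac{\ep}{2}\bigl[\Ds\,c(1-c)+\hat c_p^\rG(1-c)(1-w)-\hat c_p^\rL\,cw\bigr].
\end{equation}
We also have the exact relations
\begin{equation}
\int_{T_1}^\theta m\,dT=c(\theta-\bT^\rL),\qquad
\int_\theta^{T_2}(1-m)\,dT=(1-c)(\bT^\rG-\theta).
\end{equation}
Substitution into \eqref{e:B} yields
\begin{align}
B={}&\Ds(\theta)\,c(1-c)(\bT^\rG-\bT^\rL)+\frac{s_1\Xi}{2}(c+w-1)\nonumber\\
&+\frac{\Xi^2}{6\Tc}\bigl[\hat c_p^\rL cw^2+\hat c_p^\rG(1-c)(1-w)^2\bigr]+O(\ep^3).
\end{align}
With \eqref{e:diff} and \eqref{e:C}, this becomes
\begin{equation}
B=\Ds(\theta)\,c(1-c)\frac{\Xi}{2}
+\frac{\Xi^2}{12\Tc}\Bigl\{\Ds\,c(1-c)\bigl[n+3(c+w-1)\bigr]+C\Bigr\}+O(\ep^3).
\label{e:B2}
\end{equation}

Put $z=\Tc-\theta$. The other two factors in \eqref{e:law} have the expansions
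\begin{align}
\Gamma&=\Ds(\theta)\,z+\frac{\hat c_p^\rG-\hat c_p^\rL}{2\Tc}\,z^2+O(\ep^3),\\
\Lambda&=\frac{R-1}{c+(1-c)R}
-\frac{R\,(\nu^\rL-\nu^\rG)}{[c+(1-c)R]^2}\,\frac{z}{\Tc}+O(\ep^2).
\end{align}
From \eqref{e:w},
\begin{equation}
\frac{c(1-c)(R-1)}{c+(1-c)R}=c-w,\qquad
\frac{c(1-c)R}{[c+(1-c)R]^2}=w(1-w).
\end{equation}
At first order, $\Gamma=\Lambda B$ gives $z=(c-w)\Xi/2$. We insert this into the
second-order terms and use
\begin{equation}
n-3(\nu^\rL-\nu^\rG)w(1-w)=\nu^\rG(1-w)(1+2w)-\nu^\rL w(3-2w).
\end{equation}
The result is \eqref{e:second} with \eqref{e:Q}.

Setting $c=w=1$ or $c=w=0$ gives \eqref{e:ends}. Finally, $B/\Xi$ is smooth in
$(c,\ep)$, and at $\ep=0$ it has simple zeros at $c=0$ and $c=1$. At these points
$C=-\hat c_p^\rG$ and $C=-\hat c_p^\rL$, respectively. The displacements of the
zeros then follow from \eqref{e:B2} and are given by \eqref{e:reversal}.

\subsection{Derivation of \eqref{e:geff}}

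We work to first order in $(\ep,\gamma)$. Since $\partial_cf=O(\ep)$, we may treat
$\hat s$ in \eqref{e:A} as constant in each phase. The integral then equals
$-(\hat s^\rr-\hat s^\ell)(\partial_cF_c-\theta/\bT)$. We also have
$\mu^\rr-\mu^\ell=(\hat s^\rr-\hat s^\ell)[\Tc(p_\theta)-\theta]$. With
\eqref{e:Fc}, these give
\begin{equation}
\bT\cA=(\hat s^\rr-\hat s^\ell)
\left[\Tc(p_\theta)-\bT-\left(c-\tfrac12\right)\Xi\right],
\end{equation}
which is the stated interface condition.

The first-order change of the maximum of \eqref{e:Svar} is the change of
$\mathscr S$ at the equilibrium maximizer. Because
$\partial_p\hat s(\eta,p)=-\hat v/T$, it equals
\begin{equation}
N\intm\left[\phi\,\hat s-\frac{\gamma(1-m)\hat v}{\Tc}\right]
=-\frac{\gamma V}{2\Tc}+\frac{Nc(1-c)}{2}
\left[\ep(\hat s^\rr-\hat s^\ell)+\frac{\gamma}{\Tc}(\hat v^\rr-\hat v^\ell)\right].
\end{equation}
At zeroth order, $V$ and $c(1-c)$ are the same for the two arrangements. The
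Clausius--Clapeyron relation $\Ds=\Delta\hat v\,dp_{\rm s}/dT$ now gives
\eqref{e:geff}.

\end{document}
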